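\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gr}{\mathrm{Gr}_k}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Cauchy and Kubota Formulas in the Hilbert and Funk Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arya and Mount expressed the Holmes--Thompson surface area in the Funk geometry of a convex body $K\subset\RE^d$ as an average of shadows. Their formula is confined to dimension $d-1$, and in general it only approximates the Hilbert surface area. We remove both restrictions. First, we prove an exact Cauchy formula for every $K$ and for a family of metrics that runs from Hilbert to Funk. Second, we give explicit Kubota--Crofton formulas for the Holmes--Thompson volume of every dimension $1\le k\le d-1$. They hold with a smooth signed weight when $K$ is smooth, and as a limit when $K$ is arbitrary. Third, we show that neither the limit nor the signs can be avoided when $k\le d-2$: no polytope admits a signed Crofton measure, and no body close to a polytope admits a nonnegative one.
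\end{abstract}

%=======================================================================
\section{Introduction}\label{s:intro}
%=======================================================================

In Euclidean space, the size of a convex body can be read off from its shadows. Let $d\ge2$. Write $\lambda_k$ for $k$-dimensional Hausdorff measure, $\omega_k$ for the volume of the $k$-dimensional unit ball, $\sigma$ for surface measure on $S^{d-1}$, and $G|W$ for the orthogonal projection of $G$ onto a subspace $W$. Cauchy's formula states that
\[
  \lambda_{d-1}(\bd G)~=~\frac1{\omega_{d-1}}\int_{S^{d-1}}\lambda_{d-1}(G|s^\perp)\,d\sigma(s).
\]
Kubota's formula continues this to every dimension $k$, where the average of $\lambda_k(G|W)$ is a quermassintegral of $G$. In Crofton's form, the same average measures a $k$-dimensional surface by counting its intersections with $(d-k)$-flats.

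Arya and Mount~\cite{ArM26} found the counterpart of Cauchy's formula in the Funk geometry of a convex body $K$. If $G\subset\interior(K)$ is a convex body and $v_K(u)$ is a support point of $K$ in direction $u$, they showed that the Holmes--Thompson surface area of $G$ equals
\begin{equation}\label{eq:AM}
  \frac1{\omega_{d-1}}\int_{S^{d-1}}
  \lambda_{d-1}\big(\{z\in\cone(G-v_K(u)):\inner zu=-1\}\big)\,d\sigma(u).
\end{equation}
This is also the Hilbert surface area when $d=2$ or $K$ is an ellipsoid. For other bodies, their formula determines the Hilbert area to within a factor of $\binom{2d-2}{d-1}/2^{d-1}$. They asked whether shadow formulas exist for the other quermassintegrals, and for which $K$ the two areas agree.

We treat both geometries at once. Let $F(x,v)$ be the Funk gauge at $x\in\interior(K)$. For $\tau\in[0,1]$ put
\[
  F_\tau(x,v)~=~\tfrac{1+\tau}2\,F(x,v)+\tfrac{1-\tau}2\,F(x,-v),
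\]
so that $\tau=1$ is Funk and $\tau=0$ is Hilbert. Let $\vol^\tau_k$ be the $k$-dimensional Holmes--Thompson volume of $F_\tau$, and let $\area^\tau(G)=\vol^\tau_{d-1}(\bd G)$. (Definitions appear in Section~\ref{s:prelim}.)

Our first result uses a different kind of shadow. For $s\in S^{d-1}$, define concave functions on $K|s^\perp$ by
\[
  f_s(y)=\max\{t:y+ts\in K\}\qquad\text{and}\qquad
  w_s=\tfrac{1+\tau}2\,f_s+\tfrac{1-\tau}2\,f_{-s}.
\]
In the Hilbert case, $w_s(y)$ is half the length of the chord of $K$ over $y$. The \emph{slope shadow} $S^\tau_K(G,s)\subset s^\perp$ is the set of all supergradients of $w_s$ at points of $G|s^\perp$.

\begin{theorem}[Cauchy Formula]\label{thm:cauchy}
For all convex bodies $G$ and $K$ in $\RE^d$ with $G\subset\interior(K)$, and all $\tau\in[0,1]$,
\[
  \area^\tau(G)~=~\frac1{\omega_{d-1}}\int_{S^{d-1}}\lambda_{d-1}\big(S^\tau_K(G,s)\big)\,d\sigma(s).
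\]
\end{theorem}

The case $\tau=1$ becomes Eq.~\eqref{eq:AM} after a change in the order of integration. The case $\tau=0$ gives the Hilbert area exactly, with no assumption on $K$. As a by-product of the proof, for $d\ge3$ the Funk and Hilbert areas agree on all $G$ only if $K$ is an ellipsoid (Corollary~\ref{cor:ellipsoid}).

Our main result covers every dimension $k$. Let $\Gr$ be the Grassmannian of $k$-dimensional subspaces of $\RE^d$, with invariant probability measure $dW$. A pair $(W,y)$ with $y\in W$ labels the flat $y+W^\perp$. For $U\in C_c^\infty((\RE^d)^k)$ with Fourier transform $\widehat U$, define a weight on flats by
\begin{equation}\label{eq:rho}
  \rho[U](W,y)~=~c_{d,k}\int_{W^k}|\det(\xi_1,\dots,\xi_k)|^{d-k+1}\,
  \widehat U(\xi_1,\dots,\xi_k)\,e^{i\inner{\xi_1+\dots+\xi_k}y}\,d\xi .
\end{equation}
The determinant is taken in $W$, and the constant is given in Eq.~\eqref{eq:const}. For the Hilbert geometry we use the \emph{source} $U=(-\frac12)^k\,\one_{K\times\dots\times K}$. For $\tau>0$ the source has additional explicit terms (Eq.~\eqref{eq:source}), which depend on a region $Q\subset\interior(K)$ where the formula is to hold. Let $U^\eps$ denote $U$ mollified at scale $\eps$.

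\begin{theorem}[Kubota--Crofton Formula]\label{thm:kubota}
Let $Q$ and $K$ be convex bodies in $\RE^d$ with $Q\subset\interior(K)$. Let $\tau\in[0,1]$ and $1\le k\le d-1$.
\begin{enumerate}
\item[$(i)$] For every $k$-surface $M\subset Q$,
\[
  \vol^\tau_k(M)~=~\lim_{\eps\to0}\int_{\Gr}\int_W\#\big(M\cap(y+W^\perp)\big)\,\rho[U^\eps](W,y)\,dy\,dW .
\]
\item[$(ii)$] If $\bd K$ is $C^\infty$, then $\rho[U^\eps]$ converges uniformly on the flats meeting $Q$ to a smooth function $\rho$. The formula in $(i)$ then holds with the weight $\rho$ and no limit.
\item[$(iii)$] In that case, for every convex body $G\subset Q$, the weighted average of shadows
\[
  \mathcal W^\tau_k(G)~=~\int_{\Gr}\int_{G|W}\rho(W,y)\,dy\,dW
\]
is independent of $Q$ and of all other choices made in constructing $\rho$.
\end{enumerate}
\end{theorem}

The functionals $\mathcal W_k^\tau$ are thus well-defined Holmes--Thompson quermassintegrals, and $\mathcal W^\tau_{d-1}=\frac12\area^\tau$. In the Hilbert case with $d-k$ odd, $\rho$ is a polynomial in the derivatives of the section function $y\mapsto\lambda_{d-k}(K\cap(y+W^\perp))$; see Eq.~\eqref{eq:cayley}.

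One would like a formula with a nonnegative measure for all $K$ and all $k$, as in Theorem~\ref{thm:cauchy}. This fails in every dimension $k\le d-2$. Call a finite signed Borel measure $\mu$ on the $(d-k)$-flats meeting $Q$ a \emph{Crofton measure of order $k$ on $Q$} if $\vol_k^\tau(M)=\mu\{E:E\cap M\ne\emptyset\}$ for every $k$-dimensional cube $M\subset Q$.

\begin{theorem}[Obstruction in Higher Codimension]\label{thm:obstruction}
Let $1\le k\le d-2$ and $\tau\in[0,1]$. Let $K$ be a polytope and $Q\subset\interior(K)$ a convex body.
\begin{enumerate}
\item[$(i)$] The geometry of $K$ has no Crofton measure of order $k$ on $Q$.
\item[$(ii)$] If a convex body $K'$ is sufficiently close to $K$ in the Hausdorff metric, then its geometry has no nonnegative Crofton measure of order $k$ on $Q$.
\end{enumerate}
\end{theorem}

Consequently, the limit in Theorem~\ref{thm:kubota}$(i)$ cannot be replaced by a measure in general, and the weight in Theorem~\ref{thm:kubota}$(ii)$ must take negative values for some smooth bodies.

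%-----------------------------------------------------------------------
\subsection{Related Work}
%-----------------------------------------------------------------------

\'Alvarez Paiva and Fernandes~\cite{AlF98} proved Crofton formulas of all orders for smooth \emph{reversible} projective Finsler metrics, and Bernig~\cite{Ber07} studied the resulting valuations. For the Hilbert geometry of a smooth, positively curved body, the existence of a signed weight is therefore known. What we add in that case is its expression in terms of $K$. Their construction multiplies measures on hyperplanes, as do those of Schneider and Wieacker~\cite{ScW97} and Schneider~\cite{Sch01}, and our Lemma~\ref{lem:product} is a Fourier version of the same idea. For $k=1$, our weight is an instance of the relation between Fourier transforms of gauges and derivatives of section functions, due to Gardner, Koldobsky, and Schlumprecht~\cite{GKS99}.

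Measures on hyperplanes produce only reversible metrics, and Funk metrics are in general essentially non-reversible (see~\cite{Alv13}). We know of no earlier Crofton formula for Funk volumes with $2\le k\le d-2$. The new step is Lemma~\ref{lem:sign}, which exchanges two odd factors of a mixed volume for two even ones. It relies on a partition of unity, a familiar device in valuation theory (compare Knoerr~\cite{Kno23}).

For hypersurfaces, Schneider showed that a nonnegative line measure exists without smoothness assumptions (see the survey~\cite{Sch06b}), and he computed it for polytopal Hilbert geometries~\cite{Sch06a}. Alexander, Berg, and Foote~\cite{ABF05} treated Hilbert planes. Theorem~\ref{thm:cauchy} identifies the measure for every body in every dimension. Obstructions like Theorem~\ref{thm:obstruction} are known for polytopal norms~\cite{Sch06b}, and Lemma~\ref{lem:atoms} is in the spirit of Goodey and Weil's work on projection functions~\cite{GoW91}.

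Section~\ref{s:prelim} collects definitions and standard facts. Sections~\ref{s:cauchy}, \ref{s:kubota}, and~\ref{s:obstruction} prove Theorems~\ref{thm:cauchy}, \ref{thm:kubota}, and~\ref{thm:obstruction}, respectively.

%=======================================================================
\section{Preliminaries}\label{s:prelim}
%=======================================================================

A convex body is compact, convex, and full-dimensional. We write $h_P$ for the support function of $P$, and $P^s$ for its face with outer normal $s$. For $T,W\in\Gr$, let $[T,W]$ be the factor by which orthogonal projection from $T$ to $W$ scales $\lambda_k$; it is symmetric in $T$ and $W$. Our Fourier transform is $\widehat u(\xi)=\int u(z)e^{-i\inner\xi z}dz$.

%-----------------------------------------------------------------------
\subsection{Holmes--Thompson Volumes}
%-----------------------------------------------------------------------

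For $x\in\interior(K)$ and $v\neq0$, the Funk gauge is $F(x,v)=1/t$, where $t>0$ satisfies $x+tv\in\bd K$. It is the support function of the polar body $(K-x)^\circ$. Hence $F_\tau(x,\cdot)$ is the support function of
\[
  P_\tau(x)~=~\tfrac{1+\tau}2\,(K-x)^\circ+\tfrac{1-\tau}2\,\big(-(K-x)^\circ\big),
\]
which depends continuously on $x$ and $K$. A \emph{$k$-surface} is a $k$-rectifiable Borel set $M$ of finite $\lambda_k$-measure whose closure lies in $\interior(K)$. With $T_x$ denoting its tangent space,
\[
  \vol_k^\tau(M)~=~\frac1{\omega_k}\int_M\lambda_k\big(P_\tau(x)|T_x\big)\,d\lambda_k(x).
\]
For $W\in\Gr$ and a bounded Borel function $g$ on $W$, the area formula gives
\begin{equation}\label{eq:area}
  \int_M[T_x,W]\,g(x|W)\,d\lambda_k(x)~=~\int_W\#\big(M\cap(y+W^\perp)\big)\,g(y)\,dy .
\end{equation}

%-----------------------------------------------------------------------
\subsection{Mixed Volumes}
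%-----------------------------------------------------------------------

The following facts can be found in~\cite[Chapters 2, 3, and 5]{Sch14}. Let $T\in\Gr$, and let $h_1,\dots,h_k$ be positively $1$-homogeneous and smooth on $\RE^d\setminus\{0\}$. Such functions are differences of support functions. The multilinear extension of the mixed volume in $T$ is
\begin{equation}\label{eq:mixed}
  V_T(h_1,\dots,h_k)~=~\frac1k\int_{S^{d-1}\cap T}h_1(s)\,
  \mathrm D\big(D^2h_2(s),\dots,D^2h_k(s)\big)\,d\lambda_{k-1}(s),
\end{equation}
where $\mathrm D$ is the mixed discriminant of the Hessians restricted to $T\cap s^\perp$ (equal to $1$ if $k=1$). This form is symmetric, it vanishes if one argument is linear, and $V_T(h_P,\dots,h_P)=\lambda_k(P|T)$. Suppose that $h_j(v)=\int|\inner\xi v|\,g_j(\xi)\,d\xi$ with each $g_j$ rapidly decreasing. The formula for mixed volumes of zonoids, extended by multilinearity, gives
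\begin{equation}\label{eq:zonoid}
  V_T(h_1,\dots,h_k)~=~\frac{2^k}{k!}\int_{(\RE^d)^k}
  \big|\det(\xi_1|T,\dots,\xi_k|T)\big|\prod_{j}g_j(\xi_j)\,d\xi .
\end{equation}

For a convex body $P$ with surface area measure $S(P,\cdot)$ and a unit vector $n$,
\begin{equation}\label{eq:proj}
  \lambda_{d-1}(P|n^\perp)~=~\frac12\int_{S^{d-1}}|\inner ns|\,S(P,ds).
\end{equation}
The mass of $S(P,\cdot)$ at a point $s$ is $\lambda_{d-1}(P^s)$. If $h_P$ is smooth, then $S(P,\cdot)$ has density $\det(D^2h_P(s)|_{s^\perp})$. An even signed measure on the sphere is determined by its integrals against the functions $|\inner n\cdot|$.

%-----------------------------------------------------------------------
\subsection{Ray Transforms and Smoothing}
%-----------------------------------------------------------------------

Our starting point is the elementary identity
\begin{equation}\label{eq:ray}
  F(x,v)~=~\int_0^\infty\big(1-\one_K(x+tv)\big)\,\frac{dt}{t^2}.
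\end{equation}
For $u\in C_c^\infty(\RE^d)$ that is constant near $x$, define
\[
  R_xu(v)=\int_0^\infty\big(u(x+tv)-u(x)\big)\frac{dt}{t^2}
  \qquad\text{and}\qquad R_x^\pm u(v)=R_xu(v)\pm R_xu(-v).
\]
These functions are positively $1$-homogeneous and smooth for $v\ne0$. Differentiating under the integral gives $D^2R_xu(v)=\int_0^\infty D^2u(x+tv)\,dt$.

Fix a convex body $Q\subset\interior(K)$, let $\delta=\dist(Q,\bd K)$, and let $0<\eps<\delta/10$. Let $\varphi_\eps$ be a smooth radial probability density supported in the ball of radius $\eps$ about the origin. A superscript $\eps$ denotes convolution with $\varphi_\eps$ in each position variable. For $x\in Q$, Eq.~\eqref{eq:ray} yields
\[
  F^\eps(x,\cdot)~=~R_xu_0^\eps,\qquad\text{where } u_0=-\one_K .
\]
Thus $F_\tau^\eps(x,\cdot)$ is smooth. Being an average of support functions, it is the support function of a body $P_\tau^\eps(x)$, and $P^\eps_\tau(x)\to P_\tau(x)$ uniformly on $Q$ as $\eps\to0$.

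%=======================================================================
\section{The Cauchy Formula for Arbitrary Convex Bodies}\label{s:cauchy}
%=======================================================================

We first show that the Hessian of the gauge depends only on the line through $x$ in direction $s$. Regarding $w_s$ as a function that is constant along $s$, we have $w_s^\eps(y)=\int w_s(y-a|s^\perp)\,\varphi_\eps(a)\,da$.

\begin{lemma}\label{lem:hessian}
For $x\in Q$ and $s\in S^{d-1}$, the restriction of $D_v^2F_\tau^\eps(x,s)$ to $s^\perp$ is $-D^2w_s^\eps(x|s^\perp)$.
\end{lemma}

\begin{proof}
For $z\in\interior(K)$ we have $\int_0^\infty\one_K(z+ts)\,dt=f_s(z|s^\perp)-\inner zs$. Convolving with $\varphi_\eps$ shows that, for $z$ near $x$,
\[
  \int_0^\infty u_0^\eps(z+ts)\,dt~=~\inner zs-f_s^\eps(z|s^\perp).
\]
Differentiate twice along $s^\perp$ at $z=x$. The left side becomes $D^2_vF^\eps(x,s)$, which proves the case $\tau=1$. Applying this case to both $s$ and $-s$ gives the general one.
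\end{proof}

For a concave function $w$ on an open convex subset of $s^\perp$, the \emph{Monge--Amp\`ere measure} of a Borel set is the $\lambda_{d-1}$-measure of the set of supergradients of $w$ at its points. It has density $\det(-D^2w)$ when $w$ is smooth, and it is weakly continuous under locally uniform convergence of $w$~\cite[Chapter 1]{Gut16}.

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
Choose $Q$ with $G\subset\interior(Q)$. Let $\mu_s$ and $\mu_s^\eps$ be the Monge--Amp\`ere measures of $w_s$ and $w_s^\eps$. Let $A^\eps$ be the surface area defined using $P^\eps_\tau$ in place of $P_\tau$. By Eq.~\eqref{eq:proj} and Lemma~\ref{lem:hessian}, for $x\in Q$,
\[
  \lambda_{d-1}\big(P_\tau^\eps(x)|n^\perp\big)~=~\frac12\int_{S^{d-1}}|\inner ns|\,\det\big(-D^2w_s^\eps(x|s^\perp)\big)\,d\sigma(s).
\]
Let $G'\subset Q$ be a convex body. Integrate over $\bd G'$ and apply Eq.~\eqref{eq:area}. The boundary covers almost every point of $G'|s^\perp$ twice, so
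\begin{equation}\label{eq:smooth-cauchy}
  A^\eps(G')~=~\frac1{\omega_{d-1}}\int_{S^{d-1}}\mu_s^\eps(G'|s^\perp)\,d\sigma(s).
\end{equation}

For small $\eta>0$, let $G_\eta\subset\interior(Q)$ be the smallest dilate of $G$, about a fixed interior point, that contains the $\eta$-neighborhood of $G$. Put $g_{s,\eta}(y)=\max\{0,\,1-\dist(y,G|s^\perp)/\eta\}$. By Eq.~\eqref{eq:smooth-cauchy},
\[
  A^\eps(G)~\le~\frac1{\omega_{d-1}}\int_{S^{d-1}}\int g_{s,\eta}\,d\mu_s^\eps\,d\sigma(s)~\le~A^\eps(G_\eta).
\]
The slopes of $w_s^\eps$ over $Q|s^\perp$ are at most $2\diam(K)/\delta$, so the inner integrals are uniformly bounded. Letting $\eps\to0$, weak continuity and dominated convergence give
\[
  \area^\tau(G)~\le~\frac1{\omega_{d-1}}\int_{S^{d-1}}\int g_{s,\eta}\,d\mu_s\,d\sigma(s)~\le~\area^\tau(G_\eta).
\]
Now let $\eta\to0$. The right side tends to $\area^\tau(G)$, because $P_\tau$ is continuous. The inner integral decreases to $\mu_s(G|s^\perp)=\lambda_{d-1}(S^\tau_K(G,s))$, which completes the proof.
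\end{proof}

To recover Eq.~\eqref{eq:AM}, take $\tau=1$. A vector $p\in s^\perp$ is a supergradient of $f_s$ at $y$ exactly when $u=(s-p)/\|s-p\|$ is an outer normal of $K$ at $y+f_s(y)s$. The map $u\mapsto p$ has Jacobian $\inner us^{-d}$, and $v_K(u)$ is unique for almost every $u$. Hence the integral in Theorem~\ref{thm:cauchy} is the integral of $\inner us^{-d}$ over the pairs $(u,s)$ for which $\inner us>0$ and the line $v_K(u)+\RE s$ meets $G$. Integrating first over $s$, with the same Jacobian, gives Eq.~\eqref{eq:AM}.

Lemma~\ref{lem:hessian} also settles when the two areas agree. The use of the Brunn--Minkowski inequality below is standard~\cite{Alv13,Fai24}, and the last step is Brunn's classical characterization of ellipsoids.

\begin{corollary}\label{cor:ellipsoid}
Let $d\ge3$. Then $\area^0(G)=\area^1(G)$ for every convex body $G\subset\interior(K)$ if and only if $K$ is an ellipsoid.
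\end{corollary}

\begin{proof}
Sufficiency is proved in~\cite{ArM26}. For necessity, let $T$ be a linear hyperplane. By the Brunn--Minkowski inequality, $\lambda_{d-1}(P_0(x)|T)\ge\lambda_{d-1}(P_1(x)|T)$, with equality only if $P_1(x)|T$ has a center of symmetry. Taking a body $G$ with a facet through $x$ parallel to $T$ forces equality. Thus $F(x,v)-F(x,-v)$ is linear in $v$ on every hyperplane. Since $d\ge3$, it is linear on $\RE^d$.

Lemma~\ref{lem:hessian} now gives $D^2(f_s^\eps-f_{-s}^\eps)=0$ on $Q|s^\perp$. As $Q$ and $\eps$ are arbitrary, $f_s-f_{-s}$ is affine on the relative interior of $K|s^\perp$. So the midpoints of the corresponding chords lie in a hyperplane, and $K$ is invariant under an affine reflection in direction $s$. Apply an affine map that takes the John ellipsoid of $K$ to the unit ball. These reflections preserve that ball, so they are the orthogonal reflections in all directions. They generate the orthogonal group, and therefore the image of $K$ is a ball.
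\end{proof}

%=======================================================================
\section{Kubota--Crofton Formulas in Every Dimension}\label{s:kubota}
%=======================================================================

The linear Blaschke--Petkantschin formula~\cite[Theorem 7.2.1]{ScW08} states that, for integrable $g$,
\[
  \int_{(\RE^d)^k}g\,d\xi~=~b_{d,k}\int_{\Gr}\int_{W^k}g(\xi)\,|\det(\xi_1,\dots,\xi_k)|^{d-k}\,d\xi\,dW .
\]
The constant here and the constant in Eq.~\eqref{eq:rho} are
\begin{equation}\label{eq:const}
  b_{d,k}=\prod_{j=0}^{k-1}\frac{(d-j)\,\omega_{d-j}}{(k-j)\,\omega_{k-j}}
  \qquad\text{and}\qquad
  c_{d,k}=\frac{(-1)^k\,b_{d,k}}{k!\,\omega_k\,(2\pi)^{k(d-1)}} .
\end{equation}
We begin with mixed volumes of even ray transforms.

\begin{lemma}\label{lem:product}
Let $g_1,\dots,g_k\in C_c^\infty(\RE^d)$ be real and constant near $x$. For every $T\in\Gr$,
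\[
  \frac1{\omega_k}\,V_T(R_x^+g_1,\dots,R_x^+g_k)~=~\int_{\Gr}[T,W]\;\rho[g_1\otimes\dots\otimes g_k](W,x|W)\,dW .
\]
\end{lemma}

\begin{proof}
Fourier inversion and the identity $\int_0^\infty2(1-\cos at)\,t^{-2}dt=\pi|a|$ give
\[
  R_x^+g_j(v)~=~-\frac{\pi}{(2\pi)^d}\int_{\RE^d}|\inner\xi v|\;\widehat g_j(\xi)\,e^{i\inner\xi x}\,d\xi .
\]
By Eq.~\eqref{eq:zonoid}, the mixed volume is therefore
\[
  \frac{(-1)^k}{k!\,(2\pi)^{k(d-1)}}\int_{(\RE^d)^k}\big|\det(\xi_1|T,\dots,\xi_k|T)\big|
  \prod_j\widehat g_j(\xi_j)\,e^{i\inner{\xi_j}x}\,d\xi .
\]
Apply the Blaschke--Petkantschin formula. When all $\xi_j$ lie in $W$, the determinant above equals $[T,W]\,|\det(\xi_1,\dots,\xi_k)|$, and $\inner{\xi_j}x=\inner{\xi_j}{x|W}$. Comparing with Eq.~\eqref{eq:rho} gives the claim.
\end{proof}

This lemma suffices for the Hilbert geometry, since $F_0^\eps(x,\cdot)=\frac12R_x^+u_0^\eps$. To handle the odd part of $F$, we move its source outside $K$ and cut it into small pieces.

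Let $B$ be a ball of radius $r$ about the origin with $K\subset\interior(B)$. Choose points $z_1,\dots,z_n\in B\setminus\interior(K)$ and smooth functions $\chi_i$, each supported within distance $\delta/10$ of $z_i$, whose sum is $1$ on $B\setminus\interior(K)$. For $1\le i,j\le n$, define
\[
  u_i=\chi_i\,\one_{B\setminus K}\qquad\text{and}\qquad
  \kappa_{ij}=\begin{cases}-1&\text{if the segment $[z_i,z_j]$ is at distance less than $\delta/2$ from $Q$,}\\ +1&\text{otherwise.}\end{cases}
\]
Let $N=\sum_{i,j=1}^n\kappa_{ij}\,u_i\otimes u_j$. The source in Theorem~\ref{thm:kubota} is
\begin{equation}\label{eq:source}
  U~=~2^{-k}\sum_{0\le2m\le k}\binom k{2m}\tau^{2m}\;N^{\otimes m}\otimes u_0^{\otimes(k-2m)} .
\end{equation}
If $\tau=0$ or $k=1$, only the term $m=0$ is present, and no choices are involved.

\begin{lemma}\label{lem:odd}
For $x\in Q$, the function $F^\eps(x,v)-F^\eps(x,-v)-\sum_{i=1}^nR_x^-u_i^\eps(v)$ is linear in $v$.
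\end{lemma}

\begin{proof}
Let $F_B$ be the Funk gauge of $B$. By Eq.~\eqref{eq:ray}, $F^\eps-F_B^\eps=\sum_{i=1}^nR_xu_i^\eps$. The numbers $F_B(x,v)$ and $-F_B(x,-v)$ are the two roots in $t$ of $(r^2-\|x\|^2)t^2-2\inner xvt-\|v\|^2$. Their sum is linear in $v$, and it stays linear after convolution in $x$.
\end{proof}

The next lemma shows that $\kappa_{ij}$ records whether two pieces lie on the same side of $x$, simultaneously for all lines through all points $x\in Q$.

\begin{lemma}[Sign Exchange]\label{lem:sign}
Let $k\ge2$, $x\in Q$, and $1\le i,j\le n$. For all smooth $1$-homogeneous $h_3,\dots,h_k$,
\[
  V_T(R_x^-u_i^\eps,R_x^-u_j^\eps,h_3,\dots,h_k)~=~\kappa_{ij}\,V_T(R_x^+u_i^\eps,R_x^+u_j^\eps,h_3,\dots,h_k).
\]
\end{lemma}

\begin{proof}
We compare the integrands of Eq.~\eqref{eq:mixed} at a fixed direction $s$. The function $u_i^\eps$ is supported in the closed ball $Z_i$ of radius $\delta/5$ about $z_i$. Since $\dist(z_i,Q)\ge\delta$, this ball is at distance at least $4\delta/5$ from $Q$. If the line $x+\RE s$ misses $Z_i$, then both $R_x^\pm u_i^\eps$ vanish near $s$, and both integrands are zero. The same holds for $j$.

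Otherwise, choose $p_i=x+t_is\in Z_i$ and $p_j=x+t_js\in Z_j$. The ball $Z_i$ avoids $x$, so it meets only one of the two rays from $x$ along this line. Hence $R_x^-u_i^\eps=\operatorname{sign}(t_i)\,R_x^+u_i^\eps$ near $s$, and likewise for $j$. It remains to show that $\operatorname{sign}(t_it_j)=\kappa_{ij}$.

The segments $[p_i,p_j]$ and $[z_i,z_j]$ are within Hausdorff distance $\delta/5$ of each other. If $t_it_j<0$, then $x\in[p_i,p_j]$, and so $\kappa_{ij}=-1$. Suppose that $t_it_j>0$. The function $\dist(\cdot,Q)$ is convex and vanishes at $x$, so it is nondecreasing along the ray containing $p_i$ and $p_j$. It is therefore at least $4\delta/5$ on $[p_i,p_j]$, and at least $3\delta/5$ on $[z_i,z_j]$. Thus $\kappa_{ij}=+1$.
\end{proof}

Next, we show that smoothness of $K$ lets us remove the mollifier.

\begin{lemma}\label{lem:regular}
If $\bd K$ is $C^\infty$, then $\rho[U^\eps]$ converges uniformly on the flats meeting $Q$ to a function that is smooth on the flats meeting $\interior(K)$.
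\end{lemma}

\begin{proof}
Let $u$ be one of $u_0,\dots,u_n$, and let $a_u(\theta,t)$ be its integral over the hyperplane $\{z:\inner z\theta=t\}$. Let $\mathcal H$ be the open set of pairs $(\theta,t)\in S^{d-1}\times\RE$ for which this hyperplane meets $\interior(K)$. Such hyperplanes are transversal to $\bd K$ and $\bd B$, so $a_u$ is smooth on $\mathcal H$. Let $\Gamma$ be the homogeneous distribution $\int_\RE|q|^de^{iqt}dq$, which is smooth for $t\ne0$. Put $m_u(\theta,\cdot)=\Gamma*a_u(\theta,\cdot)$.

We claim that $m_u$ is smooth on $\mathcal H$. Given $(\theta_0,t_0)\in\mathcal H$, take a bump function $\psi(t)$ of small support that equals $1$ near $t_0$. For $\theta$ near $\theta_0$, the function $\psi a_u$ is smooth and compactly supported in $t$, so its convolution with $\Gamma$ is smooth. Near $(\theta_0,t_0)$, the remainder contributes
\[
  \int_{\RE^d}\Gamma(t-\inner z\theta)\,\big(1-\psi(\inner z\theta)\big)\,u(z)\,dz,
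\]
which is smooth as well. This proves the claim. Since $\varphi_\eps$ is radial, $m_{u^\eps}$ is the convolution of $m_u$ in $t$ with a fixed approximate identity. Hence $m_{u^\eps}\to m_u$ uniformly on compact subsets of $\mathcal H$.

The Fourier transform of $a_u(\theta,\cdot)$ is $q\mapsto\widehat u(q\theta)$. Substituting $\xi_j=q_j\theta_j$ with $q_j\in\RE$ in Eq.~\eqref{eq:rho} shows that, for $g_1,\dots,g_k\in\{u_0^\eps,\dots,u_n^\eps\}$,
\begin{equation}\label{eq:polar}
  \rho[g_1\otimes\dots\otimes g_k](W,y)=\frac{c_{d,k}}{2^k}\int_{(S^{d-1}\cap W)^k}
  |\det(\theta_1,\dots,\theta_k)|^{d-k+1}\prod_jm_{g_j}\big(\theta_j,\inner{\theta_j}y\big)\,d\theta .
\end{equation}
Every hyperplane occurring here contains $y+W^\perp$. If this flat meets $Q$, the hyperplanes range over a fixed compact subset of $\mathcal H$, and so the integral converges uniformly as $\eps\to0$. Writing the $\theta_j$ in a smooth local orthonormal frame of $W$ shows that the limit is smooth. Finally, $U$ is a finite linear combination of products of the $u_i$.
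\end{proof}

The last ingredient is a uniqueness statement. It uses Klain's theorem~\cite{Kla00}: a continuous, even, translation-invariant, $k$-homogeneous valuation that vanishes on all $k$-dimensional compact convex sets is zero.

\begin{lemma}\label{lem:unique}
Let $\rho$ be continuous on the flats meeting a convex body $G$. If $\int_{\Gr}[T,W]\,\rho(W,x|W)\,dW=0$ for all $x\in G$ and $T\in\Gr$, then $\int_{\Gr}\int_{G|W}\rho(W,y)\,dy\,dW=0$.
\end{lemma}

\begin{proof}
By approximation from inside and a translation, we may assume that $G$ is smooth and positively curved, with the origin in its interior. Write $h=h_G$. For a unit vector $\theta\in W$, let $J_W(\theta)=\det(D^2h(\theta)|_{W\cap\theta^\perp})$.

Fix $x\in G$. By Klain's theorem, $\int_{\Gr}\lambda_k(A|W)\,\rho(W,x|W)\,dW=0$ for every convex body $A$. Take $h_A=h+tg$ with $g$ smooth, and differentiate at $t=0$. By Eq.~\eqref{eq:mixed},
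\[
  \int_{\Gr}\int_{S^{d-1}\cap W}g(\theta)\,J_W(\theta)\,\rho(W,x|W)\,d\theta\,dW~=~0 .
\]
Exchange the order of integration. Since $g$ is arbitrary, we obtain
\begin{equation}\label{eq:flag}
  \int_{W\ni\theta}J_W(\theta)\,\rho(W,x|W)\,dW~=~0\qquad\text{for all $\theta\in S^{d-1}$ and $x\in G$,}
\end{equation}
where the integral uses the invariant measure on the subspaces containing $\theta$.

Now parametrize $G|W$ by $(t,\theta)\mapsto t\nabla h(\theta)|W$, for $0\le t\le1$ and $\theta\in S^{d-1}\cap W$. The Jacobian is $t^{k-1}h(\theta)J_W(\theta)$. After the same exchange, the integral in the conclusion has as its innermost integral the left side of Eq.~\eqref{eq:flag} at $x=t\nabla h(\theta)\in G$. It therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kubota}]
Fix $x\in Q$ and $T\in\Gr$. Put $h_+=R_x^+u_0^\eps$ and $h_-=\sum_{i=1}^nR_x^-u_i^\eps$. By Lemma~\ref{lem:odd}, $F_\tau^\eps(x,\cdot)$ differs from $\frac12(h_++\tau h_-)$ by a linear function. Hence
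\[
  \lambda_k\big(P^\eps_\tau(x)|T\big)~=~2^{-k}\sum_{\ell=0}^k\binom k\ell\tau^\ell\;
  V_T(\underbrace{h_-,\dots,h_-}_{\ell},\underbrace{h_+,\dots,h_+}_{k-\ell}).
\]
When $\ell$ is odd, the integrand of Eq.~\eqref{eq:mixed} is odd and the term vanishes. When $\ell=2m$, group the odd arguments into $m$ pairs, expand each $h_-$, and apply Lemma~\ref{lem:sign} to each pair in turn. Every argument is then an even ray transform. Lemma~\ref{lem:product} and Eq.~\eqref{eq:source} give
\begin{equation}\label{eq:pointwise}
  \frac1{\omega_k}\,\lambda_k\big(P^\eps_\tau(x)|T\big)~=~\int_{\Gr}[T,W]\;\rho[U^\eps](W,x|W)\,dW .
\end{equation}
Set $T=T_x$, integrate over $M$, and apply Eq.~\eqref{eq:area}. The left side tends to $\vol_k^\tau(M)$ as $\eps\to0$, which proves $(i)$. Part $(ii)$ follows from Lemma~\ref{lem:regular}, because $\int_W\#(M\cap(y+W^\perp))\,dy\le\lambda_k(M)$.

Under the hypothesis of $(ii)$, Eq.~\eqref{eq:pointwise} passes to the limit, where its left side involves no choices. The difference of two weights constructed for regions containing $G$ thus satisfies the hypothesis of Lemma~\ref{lem:unique}. This proves $(iii)$.
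\end{proof}

The Hilbert weight has a local form when $d-k+1=2p$ is even. Let $\bd K$ be smooth, and let $A_W(y)=\lambda_{d-k}(K\cap(y+W^\perp))$. The Fourier transform of $A_W$ on $W$ is the restriction of $\widehat{\one_K}$. Let $\Omega=\det(\bd/\bd y_{ij})$ be Cayley's operator on $W^k$, where $y_{i1},\dots,y_{ik}$ are orthonormal coordinates of $y_i\in W$. The symbol of $\Omega^{2p}$ is $(-1)^{kp}\det(\xi_1,\dots,\xi_k)^{2p}$, so Eq.~\eqref{eq:rho} becomes
\begin{equation}\label{eq:cayley}
  \rho(W,y)~=~\frac{(-1)^{kp}\,b_{d,k}}{2^k\,k!\,\omega_k\,(2\pi)^{k(d-k-1)}}\;
  \Omega^{2p}\big[A_W(y_1)\cdots A_W(y_k)\big]\Big|_{y_1=\dots=y_k=y}.
\end{equation}
For $k=d-1$ this is a multiple of $\det(-D^2A_W)$, as in Theorem~\ref{thm:cauchy}. For Hilbert length in $\RE^4$ it reads $\rho=A_W^{(4)}/16$.

%=======================================================================
\section{Obstructions in Higher Codimension}\label{s:obstruction}
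%=======================================================================

Throughout this section $1\le k\le d-2$. We first derive a necessary condition on a single polar ball, and then show that a polytope violates it at almost every point.

\begin{lemma}\label{lem:atoms}
Let $P$ be a convex body, and let $\nu$ be a finite signed measure on $\Gr$ with $\lambda_k(P|T)=\int[T,W]\,d\nu(W)$ for all $T\in\Gr$. Let $W_0\in\Gr$. Then for almost every unit vector $s\in W_0^\perp$,
\[
  \lambda_k(P^s|W_0)+\lambda_k(P^{-s}|W_0)~=~2\,\nu(\{W_0\}).
\]
\end{lemma}

\begin{proof}
Fix a unit vector $s\in W_0^\perp$ and let $V=W_0+\RE s$. For $W\in\Gr$, let $J(W)$ be the factor by which projection to $V$ scales $\lambda_k$ on $W$. When $J(W)>0$, let $\pm n_W$ be the unit normals of $W|V$ in $V$. For a unit vector $n\in V$ and $T=V\cap n^\perp$, we have $[T,W]=J(W)\,|\inner n{n_W}|$. Applying Eq.~\eqref{eq:proj} inside $V$ gives
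\[
  \frac12\int|\inner n\theta|\,S(P|V,d\theta)~=~\int_{J>0}|\inner n{n_W}|\,J(W)\,d\nu(W)\qquad\text{for all such $n$.}
\]
By uniqueness for even measures, the two sides assign the same mass to the pair $\{s,-s\}$. That is,
\[
  \tfrac12\big(\lambda_k(P^s|W_0)+\lambda_k(P^{-s}|W_0)\big)~=~\int_{W\perp s}[W_0,W]\,d\nu(W).
\]
For each $W\ne W_0$, the vectors $s\in W_0^\perp$ orthogonal to $W$ form a proper subspace. By Fubini's theorem, $|\nu|\{W\ne W_0:W\perp s\}=0$ for almost every $s$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:generic}
If $K$ is a polytope, then for almost every $x\in\interior(K)$ the body $P=P_\tau(x)$ admits no measure $\nu$ as in Lemma~\ref{lem:atoms}.
\end{lemma}

\begin{proof}
Fix a face $\Phi$ of $K$ of dimension $d-k-1\ge1$. Let $x$ avoid every proper flat of the form $\aff(\Phi\cup\Phi')$, with $\Phi'$ a face of $K$. Put $C=\cone(\Phi-x)$, $L=\lin(C)$, and $W_0=L^\perp\in\Gr$.

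For a unit vector $s$, let $\Phi(s)$ be the face whose relative interior contains the point where the ray from $x$ in direction $s$ leaves $K$. The face of $(K-x)^\circ$ with normal $s$ is dual to $\Phi(s)$. It has dimension $d-1-\dim\Phi(s)$ and is parallel to $\lin(\Phi(s)-x)^\perp$. If $s$ lies in the relative interior of $C$, this dual face is $k$-dimensional and parallel to $W_0$. Since $P^s$ contains a homothetic copy of it, $\lambda_k(P^s|W_0)>0$.

We claim that $\Phi(s)$ is a facet for almost every unit vector $s\in L\setminus C$. If not, some face $\Phi'$ with $\dim\Phi'\le d-2$ equals $\Phi(s)$ for a set of such vectors that spans $L$. Then $x+L$ lies in the proper flat $\aff(\Phi'\cup\{x\})$. If $\Phi\not\subset\aff(\Phi')$, this flat equals $\aff(\Phi\cup\Phi')$, contrary to the choice of $x$. If $\Phi\subset\aff(\Phi')$, then $(x+L)\cap\aff(\Phi')=\aff(\Phi)$, because $x\notin\aff(\Phi')$. The exit points then lie in $K\cap\aff(\Phi)=\Phi$, contrary to $s\notin C$. This proves the claim.

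Since $C$ is closed and pointed and $\dim L\ge2$, the unit vectors $s\in L$ with $s\notin C\cup(-C)$ form a nonempty relatively open set. For almost all of them, both $\Phi(s)$ and $\Phi(-s)$ are facets, so $P^s$ and $P^{-s}$ are single points. The sum in Lemma~\ref{lem:atoms} is therefore zero on one set of positive measure and positive on another. Hence $\nu$ cannot exist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $\mu$ be a Crofton measure on $Q$. For a flat $E$, let $W_E$ be the orthogonal complement of its direction. Fix $T\in\Gr$ and a continuous function $\psi$ with compact support in $\interior(Q)$. Apply the Crofton identity to a cube of side $t$ parallel to $T$ and centered at $x$. Integrate against $\psi(x)\,dx$, divide by $t^k$, and let $t\to0$. This gives
\begin{equation}\label{eq:weak}
  \frac1{\omega_k}\int\psi(x)\,\lambda_k\big(P_\tau(x)|T\big)\,dx~=~\int[T,W_E]\left(\int_E\psi\,d\lambda_{d-k}\right)d\mu(E).
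\end{equation}

For $(i)$, we show that no finite signed measure satisfies Eq.~\eqref{eq:weak}. Given such a $\mu$, define a finite signed measure on $Q\times\Gr$ by
\[
  g~\longmapsto~\int\int_{E\cap Q}g(x,W_E)\,d\lambda_{d-k}(x)\,d\mu(E).
\]
Disintegrate it as $d\nu_x(W)\,d\pi(x)$, where $\pi$ is the marginal on $Q$ of its total variation. Let $\pi'$ be the density of the absolutely continuous part of $\pi$. By Eq.~\eqref{eq:weak}, for each $T$,
\[
  \lambda_k\big(P_\tau(x)|T\big)~=~\omega_k\,\pi'(x)\int[T,W]\,d\nu_x(W)\qquad\text{for almost every $x\in Q$.}
\]
Both sides are continuous in $T$. Using a countable dense set of subspaces, we see that for almost every $x$ the identity holds for all $T$. This contradicts Lemma~\ref{lem:generic}.

For $(ii)$, suppose that $K_j\to K$ and that each $K_j$ has a nonnegative Crofton measure $\mu_j$ on $Q$. Choose a closed ball $Q'\subset\interior(Q)$, and choose $\psi\ge0$ equal to $1$ on a neighborhood of $Q'$. Average Eq.~\eqref{eq:weak} over $T$. The average of $[T,W_E]$ is a positive constant, and the left sides are bounded in $j$. It follows that the $\mu_j$ have uniformly bounded mass on the compact space of flats meeting $Q'$. A subsequence of their restrictions converges weakly. The integrand on the right of Eq.~\eqref{eq:weak} is continuous in $E$, so the limit satisfies Eq.~\eqref{eq:weak} for $K$ and $Q'$. We have just shown that this is impossible.
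\end{proof}

%=======================================================================
\section*{Concluding Remarks and Open Problems}
%=======================================================================

Among the orders $1\le k\le d-1$, a shadow formula with a nonnegative measure holds for every $K$ exactly when $k=d-1$, in both the Funk and the Hilbert geometry. In the remaining orders, smooth bodies have explicit signed weights, while polytopes have only the limiting formula.

One point is left unresolved. For $\tau>0$ and $2\le k\le d-2$, our weight depends on the region $Q$, although the quermassintegrals it defines do not. We have not shown that a single weight serves all of $\interior(K)$ in this case. It would also be interesting to characterize the smooth bodies that admit nonnegative weights. Finally, Faifman~\cite{Fai24} proved that Funk volume and surface area are preserved when the pair $(G,K)$ is replaced by $(K^\circ,G^\circ)$. Does the same hold for every $\mathcal W^1_k$?

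\end{document}
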